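# The fast radiation limit for a spatially inhomogeneous gas: shocks, diffusion and global dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a hard-sphere gas of two-level molecules coupled to photon transport, when absorption and emission are much faster than collisions. Demattè justified this limit for spatially homogeneous data of small energy near radiative equilibrium. We justify it in three space dimensions, for data of any size and for every scaling of the speed of light. At fixed light speed the limit is a Boltzmann equation coupled to a scalar conservation law. We show that shocks form and that strong convergence holds through them. Near any homogeneous datum we prove global existence and convergence uniformly in time. We also prove that the homogeneous limit equation relaxes to equilibrium.

## 1. Introduction

### 1.1 The model

Let $x\in\mathbb T^3=\mathbb R^3/\mathbb Z^3$, $v\in\mathbb R^3$ and $n\in S^2$. The sphere carries its uniform probability measure. The densities of ground-state molecules, excited molecules and photons form the triple $\mathbb F=(F^1(t,x,v),F^2(t,x,v),Q(t,x,n))$. Put $\mathcal T=\partial_t+v\cdot\nabla_x$ and
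$$f=F^1+F^2,\quad \rho_i=\int F^i dv,\quad U=(\rho,j)=\int(1,v)f\,dv,\quad \bar Q=\int Q\,dn,\quad \theta(q)=\frac q{1+2q}.$$
With light speed $c>0$ and radiative time scale $\varepsilon\in(0,1]$, the system of [RSM, JV, D] is
$$\mathcal TF^1=K_1+\frac1\varepsilon\int R\,dn,\qquad \mathcal TF^2=K_2-\frac1\varepsilon\int R\,dn,\qquad(\partial_t+c\,n\cdot\nabla_x)Q=\frac1\varepsilon\int R\,dv,\tag{1}$$
$$R=(1+Q)F^2-QF^1=(1+2Q)\big(F^2-\theta(Q)f\big).$$

The collision operators are those of [D]. Let $e_0>0$ be the excitation energy, $\gamma_0=1$ and $\gamma_\pm=\gamma>0$. For $\ell\in\{0,\pm1\}$ set
$$r_\ell(u)=(|u|^2+4\ell e_0)_+^{1/2},\qquad v',v_*'=\tfrac12\big(v+v_*\pm r_\ell(v-v_*)\sigma\big),$$
$$G_\ell(g,h)=\gamma_\ell\iint r_\ell(v-v_*)g(v')h(v_*')\,d\sigma\,dv_*,\qquad L_\ell g=\gamma_\ell\,r_\ell*g.$$
Then
$$\begin{aligned}K_1&=G_0(F^1,f)+2G_-(F^1,F^2)+G_+(F^1,F^1)-F^1(L_0f+2L_-F^1+L_+F^2),\\K_2&=G_0(F^2,f)+G_+(F^1,F^1)-F^2(L_0f+L_+F^1).\end{aligned}$$
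Mass, momentum and the energy $\int\big(\frac12\int f|v|^2dv+e_0(\rho_2+\bar Q)\big)dx$ are conserved.

The term $R$ vanishes on the states
$$\mathbb M(f,q)=\big((1-\theta(q))f,\ \theta(q)f,\ q\big),$$
where $q$ does not depend on $n$. On such a state $K_1+K_2=K(f,q):=\Gamma(f,q)-\nu(f,q)f$ and $\int K_2\,dv=S(f,q)$. Writing $\theta=\theta(q)$,
$$\begin{aligned}\Gamma&=G_0(f,f)+2\theta(1-\theta)G_-(f,f)+2(1-\theta)^2G_+(f,f),\\ \nu&=L_0f+2(1-\theta)^2L_-f+2\theta(1-\theta)L_+f,\\ S&=(1-\theta)\int f\,\big((1-\theta)L_-f-\theta L_+f\big)\,dv.\end{aligned}$$
An *equilibrium* is a state $\mathbb M(M,q_*)$, where $M(v)$ is a Maxwellian of temperature $\Theta$ and $q_*=(e^{e_0/\Theta}-1)^{-1}$.

### 1.2 Previous results

Demattè [D] proved convergence as $\varepsilon\to0$ for $x$-independent solutions on bounded time intervals. Her data have energy at most $1/2$ and lie close to a state $\mathbb M(f,q)$ with a Maxwellian lower bound. She obtained relaxation of the limit equation to equilibrium for truncated kernels and left the hard-sphere case open.

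For the space-dependent model, Jang and Velázquez [JV] derived fluid limits formally and studied their stationary solutions. Nouri [N] proved existence in a slab for a related model with only elastic collisions. Diffusion of trapped radiation goes back to Milne [M], and the Rosseland approximation in a static medium is justified in [BGPS]. I know of no earlier rigorous fast radiation limit for (1) with spatial dependence.

### 1.3 New results

Fix $k\ge18+64\gamma$ and write $\|f\|_k=\operatorname{ess\,sup}_{x,v}\langle v\rangle^k|f|$, where $\langle v\rangle^2=1+|v|^2$. A datum is *bounded* if it is nonnegative and $\|f_0\|_k+\|Q_0\|_{L^\infty}<\infty$. A *solution* is nonnegative, solves (1) along characteristics, and has these norms locally bounded in time. Put
$$\Lambda(t)=\operatorname*{ess\,sup}_x\int f\langle v\rangle\,dv.$$

**Theorem 1 (uniform existence).** Every bounded datum has a unique maximal solution, which continues as long as $\int_0^t\Lambda$ stays finite. With constants independent of $\varepsilon$ and $c$,
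$$\|f(t)\|_k\le\|f_0\|_k\exp\Big(C\int_0^t\Lambda\Big),\tag{2}$$
and if $\|f\|_k\le B$ on $[0,T]$, then on that interval
$$1+2Q\le C_{B,T}\,(1+2\|Q_0\|_{L^\infty}).\tag{3}$$
In particular, the solution exists with $\|f\|_k\le2\|f_0\|_k$ up to a time $T_0=(C'\|f_0\|_k)^{-1}$.

Define $N_0(x)$ and $q_0(x)\ge0$ by
$$q_0+\rho_0\theta(q_0)=N_0:=\bar Q_0+\int F_0^2\,dv.$$

**Theorem 2 (the fast radiation limit).** Let $\mathbb F_0$ be bounded, with $f_0(x,v)\ge\phi(v)$ for some $\phi\ge0$ with $\int\phi>0$. Let $\varepsilon\to0$ and $\varepsilon c_\varepsilon^2\to D\in[0,\infty]$. If $D=0$, assume also $\langle v\rangle^5f_0\in H^{1/2}(\mathbb T^3\times\mathbb R^3)$. Let $T$ be any time with $\sup_\varepsilon\int_0^T\Lambda^\varepsilon<\infty$; the choice $T=T_0$ is always allowed.

Then, along a subsequence, $\mathbb F^\varepsilon\to\mathbb M(f,q)$ strongly in $L^p$ of time and phase space for all $1\le p<\infty$, and
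$$\mathcal Tf=K(f,q),\qquad f(0)=f_0.\tag{4}$$
The equation for $q$ depends on $D$.

**(i)** If $D=0$, which includes fixed $c$, then $q$ is an entropy solution of
$$\partial_t\big(q+\rho\theta(q)\big)+\operatorname{div}_x\big(j\theta(q)\big)=S(f,q),\qquad q(0)=q_0.\tag{5}$$
That is, for every convex $\eta\in C^2[0,1]$ and $\Phi'=\eta'\circ\theta$,
$$\partial_t\big(\Phi(q)+\rho\,\eta(\theta(q))\big)+\operatorname{div}_x\big(j\,\eta(\theta(q))\big)\le\Phi'(q)S(f,q)\tag{6}$$
weakly, with initial value $q_0$. If (4)–(5) has a nonnegative solution with $\|f\|_k$ bounded and $q$ Lipschitz, the whole family converges to it.

**(ii)** If $0<D<\infty$, then $q\in L^2_tH^1_x$, and $q$ solves (5) weakly with the additional right-hand side
$$\frac D3\operatorname{div}_x\Big(\frac{1+2q}{\rho}\nabla_xq\Big).$$

**(iii)** If $D=\infty$, then $q=q(t)$, the whole family converges, and
$$q(t)+\theta(q(t))\int\rho_0\,dx=\int N_0\,dx+\int_0^t\!\!\int S(f,q)\,dx\,ds.$$

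No smallness or preparation of the data is required. The functions $Q_0$ and $F_0^2/f_0$ need only be bounded and measurable.

The entropy produced by absorption and emission is
$$\mathcal P^\varepsilon(t)=\frac1\varepsilon\iiint R\,\log\frac{(1+Q)F^2}{QF^1}\,dn\,dv\,dx\ge0.$$
The Chapman–Enskog ansatz of [D] predicts $\mathcal P^\varepsilon=O(\varepsilon)$. With spatial dependence this fails, even arbitrarily near equilibrium.

**Theorem 3 (shocks).** Let $D=0$. Let $\mathbb M(M,q_*)$ be an equilibrium of unit mass whose mean velocity has first component $u_1\ne0$. For $0<\delta<q_*$ and $L\in\mathbb N$ take the smooth datum $\mathbb M(M,q_*+\delta\sin2\pi Lx_1)$. If $L$ is large, then no limit has equality in (6) for all $\eta$, no limit $q$ lies in $W^{1,1}((0,T_0)\times\mathbb T^3)$, and
$$\liminf_{\varepsilon\to0}\int_0^{T_0}\mathcal P^\varepsilon\,dt>0.$$

For homogeneous solutions, (4)–(5) is Demattè's limit equation, with her $\lambda=q/(1+q)$.

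**Theorem 4 (global dynamics).** Let $\mathbb F_\circ$ be any bounded $x$-independent datum with $f_\circ\ne0$.

**(a)** The corresponding homogeneous problem (4)–(5) has a unique global solution $(\tilde f,\tilde q)$, and $\sup_t\|\tilde f\|_k<\infty$. As $t\to\infty$, $\tilde{\mathbb F}=\mathbb M(\tilde f,\tilde q)$ converges in $L^1$ to the equilibrium with the mass, momentum and energy of $\mathbb F_\circ$.

**(b)** For each $A\ge1$ there is $B$ such that, for all $s,\mu>0$, there is $\delta>0$ with the following property. Suppose $\varepsilon\le\delta$, $c>0$, and the bounded datum $\mathbb F_0$ satisfies
$$\|f_0\|_k+\|Q_0\|_{L^\infty}\le A,\qquad f_0\ge f_\circ/A,\qquad\|\mathbb F_0-\mathbb F_\circ\|_{L^1}+\|f_0-f_\circ\|_{L^1_xL^\infty_v}\le\delta.$$
Then the solution of (1) is global, and
$$\sup_{t\ge0}\|f(t)\|_k\le B,\qquad\sup_{t\ge s}\|\mathbb F(t)-\tilde{\mathbb F}(t)\|_{L^1}\le\mu.$$

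For these data every $T<\infty$ is allowed in Theorem 2. They include perturbations of large amplitude, and also the shock-forming data of Theorem 3 when the amplitude there is small. Taking $\mathbb F_0=\mathbb F_\circ$ removes both smallness assumptions of [D] and makes the convergence uniform in time. Our data are pointwise bounded, whereas [D] works in weighted $L^1$.

We do not prove uniqueness of general weak solutions in cases (i) and (ii), or global existence for arbitrary inhomogeneous data.

### 1.4 The main difficulty

The hard case is $D=0$. The flux in (5) is degenerate in the directions orthogonal to $j$, so its nonlinearity does not rule out oscillations. The field $U$ is itself driven by the rough coefficient $q$. Standard velocity averaging gives it half a derivative, while the theory of [DL] needs a full one.

We show that $U$ has a full derivative up to a factor $\sqrt{\log}$, for arbitrary bounded $q$ (Section 4). We then show that this is enough to exclude oscillations (Section 5).

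## 2. Collision estimates and proof of Theorem 1

We use two changes of variables. First, $|u|\,d|u|=r_\ell\,dr_\ell$ gives
$$\int G_\ell(g,h)\varphi\,dv=\gamma_\ell\iiint r_{-\ell}(v-v_*)\,g(v)h(v_*)\varphi(v')\,d\sigma\,dv_*\,dv,\tag{7}$$
where $v'$ is formed with $r_{-\ell}$. Second, $a=v'-v$ and $b=v_*'-v$ give Carleman's representation
$$G_\ell(g,h)=\frac{\gamma_\ell}\pi\iint g(v+a)h(v+b)\,\delta(a\cdot b+\ell e_0)\,da\,db=\frac{\gamma_\ell}\pi\int\frac{g(w)}{|w-v|}\Big(\int_{\Pi}h\Big)dw.\tag{8}$$
Here $\Pi$ is the plane $\{y:(y-v)\cdot(w-v)=-\ell e_0\}$. Note that
$$\int_{|a|\le|b|}\delta(a\cdot b+\ell e_0)\,da\le\pi|b|.\tag{9}$$
Put $\mathcal G[f]=(G_0+2G_-+2G_+)(f,f)$. Solutions of (1) and of (4) satisfy
$$\mathcal Tf+fL_0f\le\mathcal G[f].\tag{10}$$

The next lemma adapts classical arguments of Carleman and Arkeryd [A], and the gain-term regularity of [L, BD].

**Lemma 5.** Let $0\le f\le B\langle v\rangle^{-k}$.

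(a) $\mathcal G[f]\le B\langle v\rangle^{-k}\big(\frac12L_0f+C_1\int f\langle w\rangle dw\big)$.

(b) $\|\langle v\rangle^6G_\ell(f,f)\|_{H^1}\le CB^2$, $\ L_\ell f\le CB\langle v\rangle$, and $|\nabla_vL_\ell f|\le CB$.

(c) $|G_\ell(g,h)|\le C\|g\|_{L^1}^{2/3}\|g\|_{L^\infty}^{1/3}\sup_\Pi\int_\Pi|h|$, the supremum being over planes.

(d) Let $F,\tilde F$ be nonnegative pairs bounded by $B\langle v\rangle^{-k}$. If $|s_i|\le1$ and $s_i(F^i-\tilde F^i)=|F^i-\tilde F^i|$, then
$$\sum_i\int s_i\big(K_i[F]-K_i[\tilde F]\big)\langle v\rangle^2dv\le CB\sum_i\int|F^i-\tilde F^i|\langle v\rangle^2dv.$$

*Proof.* (a) Fix a small $\beta>0$. First consider the part of (8) where $|v|\ge1/\beta$ and $w=v+a$ satisfies $|w|\le\beta|v|$. If $d$ is the distance from $\Pi$ to the origin, then
$$\int_\Pi f\le\frac{2\pi B}{k-2}\langle d\rangle^{2-k}.$$
Both $\langle d\rangle/\langle v\rangle$ and $|v-w|/\langle v\rangle$ tend to $1$ uniformly as $\beta\to0$. For small $\beta$, this part and its mirror image under $a\leftrightarrow b$ therefore contribute at most $\frac{8\gamma_\ell}{k-2}B\langle v\rangle^{-k}L_0f$. The total coefficient in $\mathcal G$ is $8(1+4\gamma)/(k-2)\le\frac12$.

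In the remaining part, $\langle v\rangle\le C\min(\langle v+a\rangle,\langle v+b\rangle)$. By symmetry take $|a|\le|b|$. Now use $f(v+a)\le CB\langle v\rangle^{-k}$, then (9), then $|b|\le C\langle v+b\rangle$.

(b) Let $h_u(V)=f(V+u/2)f(V-u/2)$, so that $h_u\le CB^2(1+|u|+|V|)^{-k}$. By (7), with $r=r_{-\ell}(u)$,
$$\widehat{G_\ell(f,f)}(\zeta)=\gamma_\ell\int r\,\frac{\sin(r|\zeta|/2)}{r|\zeta|/2}\,\hat h_u(\zeta)\,du.$$
The function $\sin|\zeta|/|\zeta|$ and all its derivatives are $O(\langle\zeta\rangle^{-1})$. Plancherel's theorem bounds the required norm by
$$C\int\|(1+|u|+|V|)^7h_u\|_{L^2_V}\,du\le CB^2.$$
The bounds on $L_\ell f$ follow from $r_\ell\le C\langle u\rangle$ and $\nabla r_\ell\in L^1+L^\infty$.

(c) Use (8) and $\int|g(w)||w-v|^{-1}dw\le C\|g\|_{L^1}^{2/3}\|g\|_{L^\infty}^{1/3}$.

(d) By (7), $\sum_i\int K_i\varphi_i$ is a positive combination of terms
$$\iiint r_\ell\,F^i(v)F^j(v_*)\big[\varphi_{i'}(v')+\varphi_{j'}(v_*')-\varphi_i(v)-\varphi_j(v_*)\big],$$
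one for each reaction $(i,j)\to(i',j')$. Take $\varphi_i=s_i\langle v\rangle^2$ and telescope the difference of the products. By the energy balance, $(F^i-\tilde F^i)(v)$ times the bracket is at most $2|F^i-\tilde F^i|(v)\,(\langle v_*\rangle^2+e_0)$. The other term is symmetric. Conclude with $r_\ell\le C\langle v\rangle\langle v_*\rangle$. ∎

In particular, $K_i$ is a bounded quadratic map from $\|\cdot\|_k$ to $\|\cdot\|_{k-1}$.

**Proof of (2).** On a compact time interval let $y=\langle v\rangle^kf\exp(-2C_1\int_0^t\Lambda)$ and $m=\operatorname{ess\,sup}y$. By (10) and Lemma 5(a),
$$\mathcal Ty\le(L_0f+2C_1\Lambda)(m/2-y).$$
Hence $m\le\max(\|f_0\|_k,m/2)$, so $m\le\|f_0\|_k$.

**Proof of (3).** Now let $m(t)=\sup_{s\le t}\|Q(s)\|_{L^\infty}$. For fixed $t$, the function $Z=F^2-\theta(m(t))f$ satisfies
$$\mathcal TZ_++Z_+/\varepsilon\le C\langle v\rangle^{1-k}\quad\text{on }[0,t].$$
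Integrating gives
$$\rho_2\le\theta(m)\rho+\varepsilon b(t),\qquad b(t)=C(1+\varepsilon^{-1}e^{-t/\varepsilon}).$$
Put $W=\frac12\log(1+2Q)$ and $w=\frac12\log(1+2m)$. Since $\theta$ is $1$-Lipschitz as a function of $W$, along photon rays
$$\dot W=\varepsilon^{-1}(\rho_2-\theta(Q)\rho)\le C\varepsilon^{-1}(w-W)+b.$$
Let $I(t)=w(0)+\int_0^tb$ and $\mu=\sup_{t\le T}(w-I)\ge0$. Then $W-I\le(1-e^{-CT/\varepsilon})\mu$. Since $I$ increases, $w-I$ obeys the same bound, so $\mu=0$. Finally, $\int_0^Tb\le C(1+T)$.

**Existence and uniqueness.** Replace $K_i$ by $1_{|v|\le N}K_i$. The right side of (1) is then locally Lipschitz in the norm of the data, so Picard iteration applies. Each equation has the form gain minus rate times unknown, which preserves nonnegativity.

The proofs of (2) and (3) apply to the truncated system. Since $\Lambda\le C\|f\|_k$, its solutions exist on $[0,T_0]$ with bounds independent of $N$.

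For fixed $\varepsilon$, the radiative terms are Lipschitz on bounded sets in $L^1$, with weight $\langle v\rangle^2$ on the gas components. The truncation error tends to zero in this norm. Lemma 5(d) and Gronwall's inequality show that the approximations are Cauchy and that solutions are unique. The continuation criterion follows from (2) and (3). ∎

## 3. Entropies and a first limit

In this section $\varepsilon\to0$, $c_\varepsilon$ is arbitrary, and $\|f^\varepsilon\|_k\le B$ on $[0,T]$. We allow uniformly bounded data $\mathbb F_0^\varepsilon\to\mathbb F_0$ in $L^1$, with $f_0^\varepsilon\ge\phi$. By (3), $Q^\varepsilon\le q_{\max}$ for some constant $q_{\max}$. Since $f^\varepsilon\ge\phi\,e^{-Ct\langle v\rangle}$, the density $\rho^\varepsilon$ has a uniform positive lower bound. Write $z=(t,x)$ and $q^\varepsilon=\bar Q^\varepsilon$.

### 3.1 A family of entropies

As in the relaxation theory of [CLL], every entropy of (5) extends to the full system. Let $\alpha=F^2/f$, with $\alpha=0$ where $f=0$, and let $\eta,\Phi$ be as in (6). The chain rule along characteristics gives
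$$\partial_t\Big(\int f\eta(\alpha)dv+\int\Phi(Q)dn\Big)+\operatorname{div}_x\Big(\int vf\eta(\alpha)dv+c\int n\Phi(Q)dn\Big)=\Sigma_\eta-d_\eta,\tag{11}$$
where
$$\Sigma_\eta=\int\big[\eta'(\alpha)K_2+(\eta(\alpha)-\alpha\eta'(\alpha))(K_1+K_2)\big]dv,$$
$$d_\eta=\frac1\varepsilon\iint f(1+2Q)\big(\alpha-\theta(Q)\big)\big(\eta'(\alpha)-\eta'(\theta(Q))\big)\,dn\,dv\ge0.$$
The set $\{f=0\}$ causes no difficulty, because $\mathcal TF^i=R=K_i=0$ almost everywhere on it.

The source $\Sigma_\eta$ is bounded. Taking $\eta=\alpha^2/2$ gives $\int f(\alpha-\theta(Q))^2\le C\varepsilon$, integrated over all variables. Also
$$\int f(\alpha-\theta(Q))^2dv=\int f(\alpha-\rho_2/\rho)^2dv+\rho\,(\rho_2/\rho-\theta(Q))^2.$$
Since $\theta$ is bi-Lipschitz on $[0,q_{\max}]$, it follows that
$$\|Q^\varepsilon-q^\varepsilon\|_{L^2}+\big\|\sqrt{f^\varepsilon}\,(\alpha^\varepsilon-\theta(q^\varepsilon))\big\|_{L^2}\le C\sqrt\varepsilon.\tag{12}$$
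Thus $\mathbb F^\varepsilon-\mathbb M(f^\varepsilon,q^\varepsilon)\to0$ in $L^1$, also with weight $\langle v\rangle^2$.

### 3.2 Compactness of the gas density

Define the ray integral $X_s^tg(x,v)=\int_s^tg(\tau,x-(t-\tau)v,v)\,d\tau$. We claim that
$$\|X_s^tg\|_{H^{1/2}_{x,v}}\le C_T\|g\|_{L^2_{t,x}H^1_v}\qquad(0\le s\le t\le T).\tag{13}$$
Indeed, its Fourier transform in $(x,v)$ is $\int_s^t\hat g(\tau,p,\zeta+(t-\tau)p)\,d\tau$. Apply Cauchy–Schwarz and
$$\int_0^T\langle\zeta+\tau p\rangle^{-2}d\tau\le\frac{C_T}{1+|p|+|\zeta|}.$$
This integral is always at most $\min(T,\pi/|p|)$, and it is at most $4T\langle\zeta\rangle^{-2}$ when $|\zeta|\ge2T|p|$.

We also need an ODE inequality involving only integrals of the differences of the coefficients. Suppose $\dot y_i+\nu_iy_i=\Gamma_i$ with $\nu_i\ge0$, for $i=1,2$. Put $a_i(s)=\int_s^t\nu_i$ and $b_i(s)=\int_s^t\Gamma_i$, and let $\Delta$ denote the difference between $i=1$ and $i=2$. Then
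$$|\Delta y(t)|\le|\Delta y(0)|+|y_2(0)||\Delta a(0)|+|\Delta b(0)|+\int_0^t\big(|\Gamma_2||\Delta a|+\nu_1|\Delta b|\big)ds.\tag{14}$$
To see this, subtract the Duhamel formulas and integrate $\int_0^te^{-a_1}\Delta\Gamma\,ds$ by parts.

Pass to a subsequence such that $q^\varepsilon$ generates a Young measure $Y_z$. This means that $h(q^\varepsilon)\rightharpoonup\mathbf E\,h(\xi):=\int h\,dY_z$ weakly-$*$ for every continuous $h$.

**Lemma 6.** Along a further subsequence, $f^\varepsilon\to f$ in $C([0,T];L^1)$, and
$$\mathcal Tf+\nu f=\Gamma,\qquad\nu=\mathbf E\,\nu(f,\xi),\qquad\Gamma=\mathbf E\,\Gamma(f,\xi).\tag{15}$$
In particular $\operatorname{div}_zU=0$.

*Proof.* Let $\nu^\varepsilon=\nu(f^\varepsilon,q^\varepsilon)$ and $\Gamma^\varepsilon=\Gamma(f^\varepsilon,q^\varepsilon)$. By (12), $\mathcal Tf^\varepsilon+\nu^\varepsilon f^\varepsilon-\Gamma^\varepsilon\to0$ in $L^1$. This error changes $f^\varepsilon$ by $o(1)$ in $C_tL^1$.

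By Lemma 5(b), $\langle v\rangle^{-3}\nu^\varepsilon$ and $\langle v\rangle^6\Gamma^\varepsilon$ are bounded in $L^2_{t,x}H^1_v$. Take weak limits $\nu,\Gamma$, and let $f$ solve $\mathcal Tf+\nu f=\Gamma$ with datum $f_0$.

By (13) and Rellich's theorem, $X_s^t\nu^\varepsilon$ and $X_s^t\Gamma^\varepsilon$ converge strongly in $L^2_{\rm loc}$ for all $s,t$. Then (14) and dominated convergence give $f^\varepsilon(t)\to f(t)$ in $L^1$. The convergence is uniform in $t$, since $f^\varepsilon(t,x+tv,v)$ is equi-Lipschitz in $t$ with values in $L^1$. Strong convergence of $f^\varepsilon$ identifies $\nu$ and $\Gamma$. ∎

### 3.3 The initial layer and the limiting entropy inequality

**Lemma 7.** Let $\varphi\ge0$ be Lipschitz on $[0,T]\times\mathbb T^3$, with $\varphi(T)=0$. Assume either that $\varepsilon c_\varepsilon^2\to0$, or that $\mathbb F_0$ and $\varphi$ are independent of $x$. Then
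$$\int\mathbf E\big[\Phi(\xi)\partial_t\varphi+\eta(\theta(\xi))\,U\cdot\nabla_z\varphi+\Phi'(\xi)S(f,\xi)\varphi\big]dz+\int\big[\Phi(q_0)+\rho_0\eta(\theta(q_0))\big]\varphi(0,x)\,dx\ge0.\tag{16}$$

*Proof.* Put $\tau=t/\varepsilon$, and consider the ODE obtained from (1) by dropping transport and collisions, with datum $\mathbb F_0$. It preserves $f_0$ and $N_0$, and
$$\partial_\tau\bar Q=(1+2\bar Q)\big(N_0-\bar Q-\rho_0\theta(\bar Q)\big),\qquad\partial_\tau F^2=-(1+2\bar Q)\big(F^2-\theta(\bar Q)f_0\big),$$
$$\partial_\tau(Q-\bar Q)=(\rho_2-\rho_1)(Q-\bar Q).$$
As $\tau\to\infty$, the first equation gives $\bar Q\to q_0$ and the second gives $F^2\to\theta(q_0)f_0$. The coefficient in the third then tends to $-\rho_0/(1+2q_0)<0$. So the ODE solution converges to $\mathbb M(f_0,q_0)$ in $L^1$.

On bounded $\tau$-intervals, $\mathbb F^\varepsilon(\varepsilon\tau)$ converges to this solution in $L^1$, by Duhamel's formula and Gronwall's inequality. Indeed, collisions contribute $O(\varepsilon)$. The translations by $\varepsilon\tau v$ and $\varepsilon c\tau n$ tend to zero in the first case, and they act trivially on the ODE solution in the second. Hence there are times $t_\varepsilon\to0$ with $\mathbb F^\varepsilon(t_\varepsilon)\to\mathbb M(f_0,q_0)$ in $L^1$.

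Test (11) with $\varphi$ on $[t_\varepsilon,T]$. By (12), the photon flux $c\int n(\Phi(Q)-\Phi(q^\varepsilon))dn$ is $O(c\sqrt\varepsilon)$ in $L^2$. It therefore disappears in both cases. The other terms on the left converge by (12) and Lemma 6.

It remains to replace $\alpha$ by $\theta(q^\varepsilon)$ in $\Sigma_\eta$. Since the losses are at most $C\langle v\rangle f$, we have $|K_1|+|K_2|\le\mathcal Tf+C\langle v\rangle f$. Thus, for $\mu>0$,
$$\int_{f<\mu}(|K_1|+|K_2|)\le\int\big(\mathcal T+C\langle v\rangle\big)\min(f,\mu)\le C\sqrt\mu.$$
On $\{f\ge\mu\}$, (12) gives $\int|\alpha-\theta(q^\varepsilon)||K_i|\le C\sqrt{\varepsilon/\mu}$. Take $\mu=\sqrt\varepsilon$ and use $\int(K_1+K_2)dv=0$. We get $\Sigma_\eta-\Phi'(q^\varepsilon)S(f,q^\varepsilon)\to0$ in $L^1$.

The left side of (16) therefore equals $\lim\int_{t>t_\varepsilon}\varphi\,d_\eta\,dz\ge0$. ∎

Take $\eta(\alpha)=\sqrt{\mu^2+(\alpha-\theta(\kappa))^2}$ and let $\mu\to0$. For every $\kappa\ge0$, this extends (16) to the *Kruzhkov entropies*
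$$\big(\Phi,\ \eta\circ\theta,\ \Phi'\big)=\big(|\xi-\kappa|,\ |\theta(\xi)-\theta(\kappa)|,\ \operatorname{sgn}(\xi-\kappa)\big),\qquad\operatorname{sgn}0=0.\tag{17}$$

**Lemma 8 (weak–strong uniqueness).** Let $(\tilde f,\tilde q)\ge0$ solve (4)–(5), with $\|\tilde f\|_k$ bounded and $\tilde q$ Lipschitz. Assume either that $\varepsilon c_\varepsilon^2\to0$, or that $\mathbb F_0$ and $\tilde q$ are independent of $x$. Then $\mathbb F^\varepsilon\to\mathbb M(\tilde f,\tilde q)$ in $L^1(0,T;L^1)$.

*Proof.* Put
$$a(t)=\int\mathbf E|\xi-\tilde q|\,dx,\qquad b(t)=\iint|f-\tilde f|\langle v\rangle^2dv\,dx.$$
Let $\beta_h$ be a mollifier supported in $(0,h)$. In (16)–(17) take $\varphi=\psi(t)\beta_h(\kappa-\tilde q(z))$ and integrate in $\kappa$. Integrate the terms containing $\beta_h'$ by parts in $\kappa$. Together with the source they give
$$\iint\psi\,\beta_h(\kappa-\tilde q)\,\mathbf E\Big\{\operatorname{sgn}(\xi-\kappa)\big[S(f,\xi)-\partial_t\tilde q-\theta'(\kappa)U\cdot\nabla_z\tilde q\big]\Big\}d\kappa\,dz.$$
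By (5), $\partial_t\tilde q+\theta'(\tilde q)\tilde U\cdot\nabla_z\tilde q=S(\tilde f,\tilde q)$. Hence the square bracket is
$$O\Big(|\xi-\tilde q|+\int|f-\tilde f|\langle v\rangle dv+h\Big).$$
The initial term is $O(h)$. Letting $h\to0$ and $\psi\to1_{[0,t]}$ gives $a(t)\le C\int_0^t(a+b)$ almost everywhere.

Next, (15) gives
$$\mathcal T(f-\tilde f)=K(f,\tilde q)-K(\tilde f,\tilde q)+O\big(\langle v\rangle^{1-k}\,\mathbf E|\xi-\tilde q|\big).$$
Lemma 5(d) with $s_i=\operatorname{sgn}(f-\tilde f)$ yields
$$b(t)\le C\int_0^t(a+b).\tag{18}$$
Thus $a=b=0$ for every subsequential limit. ∎

## 4. The moments gain almost a full derivative

Velocity regularity is known to improve averaging lemmas [JVe, AM]. Here the equation supplies exactly the borderline amount, although its coefficients have no regularity in $(t,x)$.

**Proposition 9.** Let $f$ be as in Lemma 6, with $\langle v\rangle^5f_0\in H^{1/2}_{x,v}$. For $\psi\in C_c^\infty(0,T)$ and all space-time shifts $|y|\le h\le\frac12$,
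$$\|(\psi U)(\cdot+y)-\psi U\|_{L^2}\le C_\psi\,h\sqrt{\log(1/h)}.$$

*Proof.* **Step 1: half a derivative in $v$.** The norm $\|\langle v\rangle^mg\|_{L^2_xH^{1/2}_v}$ is equivalent to $[g]_m$, where
$$[g]_m^2=\iint\langle v\rangle^{2m}\Big(|g|^2+\int_{|w-v|\le1}\frac{|g(x,w)-g(x,v)|^2}{|w-v|^4}dw\Big)dv\,dx.$$
By Lemma 5(b), (13) and the assumption on $f_0$, uniformly in $s$ and $t$,
$$[X_s^t\nu]_{-3}+[X_s^t\Gamma]_6+[f_0(x-tv,v)]_5\le C.$$
Apply (14) to the characteristics ending at $(t,x,v)$ and $(t,x,w)$. The factors multiplying $\Delta a$ are $O(\langle v\rangle^{1-k})$, and those multiplying $\Delta b$ are $O(\langle v\rangle)$. Minkowski's inequality gives $[f(t)]_5\le C$.

Since $\nu+|\nabla_v\nu|\le C\langle v\rangle$, also $[\nu f]_4\le C$. Therefore
$$g:=(1+\mathcal T)(\psi f)\quad\text{satisfies}\quad\langle v\rangle^4g\in L^2_{t,x}H^{1/2}_v.$$

**Step 2: averaging.** Take the Fourier transform in $(t,x)$, with dual variables $(\tau,p)$. The function $E(\tau,p)=\|\langle v\rangle^4\hat g(\tau,p,\cdot)\|_{H^{1/2}}$ is square integrable.

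Let $P$ be a monomial of degree at most two, and put $m_P=\psi\int Pf\,dv$. For $p\ne0$, let $w(r)$ be the integral of $P\hat g$ over the plane $v\cdot p=r|p|$. Cauchy–Schwarz in the transverse variable, with weight $\langle v_\perp\rangle^2$, gives $\|w\|_{H^{1/2}(\mathbb R)}\le CE$. Now
$$\hat m_P=\int\frac{w(r)\,dr}{1+i\tau+i|p|r}=\int_0^\infty e^{-s(1+i\tau)}\hat w(s|p|)\,ds.$$
Hence
$$|\hat m_P|\le\frac{CE}{|p|}\Big(\int_0^\infty\frac{e^{-2s/|p|}}{\langle s\rangle}ds\Big)^{1/2}\le CE\,\frac{\sqrt{\log(2+|p|)}}{|p|}.$$
For $\deg P\le1$ and every $p$ we also have
$$(1+i\tau)\hat m_P=\int P\hat g\,dv-ip\cdot\hat m_{vP}.$$
With $\lambda=|(\tau,p)|$, these bounds give $\lambda|\widehat{\psi U}|\le CE\sqrt{\log(2+\lambda)}$. Conclude by Plancherel's theorem and
$$\min(h^2,\lambda^{-2})\log(2+\lambda)\le Ch^2\log(1/h).\qquad∎$$

## 5. Proof of Theorem 2(i)

By (2), Section 3 applies. It suffices to show that $Y_z$ is a Dirac mass for almost every $z$. Strong convergence and (4) then follow from (12) and Lemma 6. Inequality (6) is (16), and $\eta=\pm\alpha$ gives (5). The last assertion of (i) is Lemma 8.

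We use DiPerna's doubling argument [Di] and a commutator in the style of [CET]. Summing over scales to absorb a logarithmic loss is in the spirit of [BJ].

Let $\xi,\xi'$ be independent, with laws $Y_z,Y_{z'}$. Set
$$V(z,z')=\mathbf E|\xi-\xi'|,\qquad W(z,z')=\mathbf E|\theta(\xi)-\theta(\xi')|,\qquad\mathcal V(t)=\int\big(V(z,z)+\rho W(z,z)\big)dx.$$
We must prove that $\mathcal V=0$. With $\chi_\kappa(z)=Y_z((\kappa,\infty))$,
$$W(z,z')=\int_0^{q_{\max}}\theta'(\kappa)\big[\chi_\kappa(z)+\chi_\kappa(z')-2\chi_\kappa(z)\chi_\kappa(z')\big]d\kappa.\tag{19}$$
The same formula without $\theta'$ gives $V$. In particular, $V(z,z+y)$ and $W(z,z+y)$ converge in $L^1_{\rm loc}$ to their diagonal values as $y\to0$.

**Step 1: the initial value.** Test (16)–(17) with $\beta(x)(1-t/s)_+$, where $\beta\ge0$ is smooth. This gives
$$\limsup_{s\to0}\frac1s\int_0^s\!\!\int\beta\,\mathbf E|\xi-\kappa|\,dz\le C\int\beta|q_0-\kappa|\,dx,$$
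with $C$ independent of $\beta$. Sum over a smooth partition of unity $\beta_i$, with constants $\kappa_i$ chosen so that $\sum_i\int\beta_i|q_0-\kappa_i|$ is arbitrarily small. We obtain
$$\frac1s\int_0^s\!\!\int\mathbf E|\xi-q_0|\,dz\to0,\qquad\text{and so}\qquad\frac1s\int_0^s\mathcal V\,dt\to0.\tag{20}$$

**Step 2: doubling.** Let $\omega_h$ be a standard even mollifier on $\mathbb R^4$ supported in $|y|\le h$, and let $\Omega_h=\omega_h*\omega_h$. Fix $0\le\psi\in C_c^\infty(0,T)$.

In (16)–(17) take $\varphi=\psi(t)\psi(t')\Omega_h(z-z')$, and integrate against $Y_{z'}(d\kappa)\,dz'$. Add the same inequality with $z$ and $z'$ exchanged. The two sources combine into
$$\operatorname{sgn}(\xi-\xi')\big[S(f(z),\xi)-S(f(z'),\xi')\big]\le C|\xi-\xi'|+C\int|f(z)-f(z')|\langle v\rangle dv.$$
The derivatives of $\Omega_h$ cancel in the terms containing $V$. As $h\to0$, we are left with
$$0\le\int\big((\psi^2)'+C\psi^2\big)\mathcal V\,dt+I_h+o(1),\tag{21}$$
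where $C$ does not depend on $\psi$ and
$$I_h=\iint\psi(t)\psi(t')\,W(z,z')\,\big(U(z)-U(z')\big)\cdot\nabla\Omega_h(z-z')\,dz\,dz'.$$

**Step 3: $\liminf_{h\to0}|I_h|=0$.** Insert (19). In the term containing only $\chi_\kappa(z)$, integrate by parts in $z'$. Since $\operatorname{div}_zU=0$, this term becomes
$$\iint\psi(t)\chi_\kappa(z)\,\psi'(t')\big(\rho(z)-\rho(z')\big)\Omega_h(z-z')\,dz\,dz'.$$
It tends to zero uniformly in $\kappa$. The term containing only $\chi_\kappa(z')$ is symmetric.

For the product term put $u=\psi\chi_\kappa$, and let a subscript $h$ denote convolution with $\omega_h$. Since $\nabla\Omega_h$ is odd,
$$\iint u(z)u(z')\big(U(z)-U(z')\big)\cdot\nabla\Omega_h(z-z')=2\int(uU)_h\cdot\nabla u_h=2\int\big((uU)_h-u_hU\big)\cdot\nabla u_h.$$
The last equality uses $\int U\cdot\nabla(u_h^2)=0$. Moreover,
$$\big((uU)_h-u_hU\big)(z)=\int\omega_h(y)\,u(z-y)\big(U(z-y)-U(z)\big)dy.$$
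Apply Proposition 9 with a cutoff equal to $1$ near $\operatorname{supp}\psi$. Since $u$ is bounded, this function has $L^2$ norm at most $Ch\sqrt{\log(1/h)}$. Therefore
$$|I_h|\le o(1)+C\sqrt{\log(1/h)}\;d(h),\qquad d(h)^2=\int_0^{q_{\max}}\|h\nabla(\psi\chi_\kappa)_h\|_{L^2}^2\,d\kappa.$$

The integral $\int_0^\infty|h\zeta|^2|\hat\omega_1(h\zeta)|^2\,dh/h$ is bounded uniformly in $\zeta\in\mathbb R^4$. Plancherel's theorem therefore gives
$$\int_0^{1/2}d(h)^2\frac{dh}h<\infty,\qquad\text{whereas}\qquad\int_0^{1/2}\frac{dh}{h\log(1/h)}=\infty.$$
Hence $\liminf_{h\to0}d(h)^2\log(1/h)=0$, which proves the claim.

**Step 4: conclusion.** By (21) and Step 3, $e^{-Ct}\mathcal V(t)$ is nonincreasing outside a null set. By (20) it vanishes. ∎

## 6. Proof of Theorem 2(ii) and (iii)

**(ii)** We use the div–curl method for diffusion limits, as in [LT]. By (12), $J^\varepsilon=c\int nQ^\varepsilon dn$ is bounded in $L^2$. From (1),
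$$\partial_t(q^\varepsilon+\rho_2^\varepsilon)+\operatorname{div}_x\Big(J^\varepsilon+\int vF^{2,\varepsilon}dv\Big)=\int K_2\,dv,\tag{22}$$
$$\varepsilon\partial_tJ^\varepsilon+\varepsilon c^2\operatorname{div}_x\int n\otimes n\,Q^\varepsilon dn=-(\rho_1^\varepsilon-\rho_2^\varepsilon)J^\varepsilon.\tag{23}$$
Also $\int n\otimes n\,Q^\varepsilon dn-\frac13q^\varepsilon\,\mathrm{Id}\to0$ in $L^2$. So (23) shows that $\nabla_xq^\varepsilon$ is precompact in $H^{-1}_{\rm loc}$ of space-time.

The Murat–Tartar lemma states that the scalar product of two weakly convergent $L^2$ fields converges in distributions to the product of the limits, provided the divergence of one and the curl of the other are precompact in $H^{-1}_{\rm loc}$. Apply it to the space-time field in (22) and to $(q^\varepsilon,0)$:
$$\mathbf E\big[\xi(\xi+\rho\theta(\xi))\big]=\mathbf E[\xi]\;\mathbf E[\xi+\rho\theta(\xi)].$$
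Since $\xi+\rho\theta(\xi)$ is strictly increasing, $Y_z$ is a Dirac mass. Thus $q^\varepsilon\to q$ and $\rho_1^\varepsilon-\rho_2^\varepsilon\to\rho/(1+2q)$ strongly.

By (23), the weak limit of $J^\varepsilon$ is $-\frac{D(1+2q)}{3\rho}\nabla_xq\in L^2$. Now pass to the limit in (22), whose initial value is $N_0$.

**(iii)** Here $c\to\infty$. In the time variable $t'=ct$, with $P=Q^\varepsilon-q^\varepsilon$,
$$(\partial_{t'}+n\cdot\nabla_x)q^\varepsilon=g-(\partial_{t'}+n\cdot\nabla_x)P,\qquad g=\frac1{c\varepsilon}\int R\,dv.$$
Take moments against $1$ and $n$. On any cylinder of unit length in $t'$ this gives
$$\|\nabla_{t',x}q^\varepsilon\|_{H^{-1}}\le C(\|g\|_{L^2}+\|P\|_{L^2}).$$
Apply Nečas' inequality $\|u-\operatorname{mean}u\|_{L^2}\le C\|\nabla u\|_{H^{-1}}$ on each cylinder, and sum over a cover with overlap at most two. In the original variables, (12) gives
$$\Big\|q^\varepsilon-\int q^\varepsilon dx\Big\|_{L^2}\le C\Big(\frac1{c\sqrt\varepsilon}+\sqrt\varepsilon\Big)\to0.$$

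By (22), $\int(q^\varepsilon+\rho_2^\varepsilon)dx$ is equi-Lipschitz in $t$, so a subsequence converges uniformly. The map $q\mapsto q+\theta(q)\int\rho_0$ has a Lipschitz inverse. Hence $q^\varepsilon$ converges strongly to a function $q(t)$ that satisfies the stated equation.

For two such limits, that equation gives $a\le C\int_0^t(a+b)$ in the notation of Lemma 8. Together with (18), this proves uniqueness of the limit. ∎

## 7. Proof of Theorem 3

Suppose that, for a sequence $L\to\infty$, some limit $(f_L,q_L)$ has equality in (6) for every $\eta$, including the initial term. By uniqueness for (1), these limits depend on $x$ only through $y=Lx_1\in\mathbb T$. By Theorem 1, $q_L$ is bounded and $|f_L-M|\le Ct\langle v\rangle^{1-k}$, uniformly in $L$.

Use the variables $(s,y)=(Lt,Lx_1)$. Locally uniformly, $(\rho,j_1)\to(1,u_1)$ and the source $S/L$ tends to zero. Let $\chi(s,y,\xi)$ be a weak-$*$ limit of $1_{\{q_L>\xi\}}$. It is nonincreasing in $\xi$.

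By linearity the entropy equalities hold for every smooth $\Phi$. Passing to the limit in them gives
$$(1+\theta'(\xi))\,\partial_s\chi+u_1\theta'(\xi)\,\partial_y\chi=0,\qquad\chi|_{s=0}=1_{\{q_*+\delta\sin2\pi y>\xi\}}.$$
For $|\xi-q_*|<\delta$, the function $\chi(s,\cdot,\xi)$ is therefore the indicator of a proper arc moving with speed $u_1\theta'(\xi)/(1+\theta'(\xi))$. This speed is strictly monotone in $\xi$, so the arcs do not remain nested. That contradicts the monotonicity of $\chi$, and proves the first assertion.

If $q\in W^{1,1}$, then the chain rule, $\operatorname{div}_zU=0$ and (20) give equality in (6) for all $\eta$. This proves the second assertion.

Finally, $(a-b)\log(a/b)\ge(a-b)^2/\max(a,b)$ implies
$$\int d_\eta\,dx\le\|\eta''\|_{L^\infty}\,\mathcal P^\varepsilon.$$
If $\int_0^{T_0}\mathcal P^\varepsilon dt\to0$ along a subsequence, the proof of Lemma 7 produces a limit with equality for all $\eta$. This is impossible for large $L$. ∎

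## 8. Proof of Theorem 4

The strategy combines the weakly inhomogeneous approach of [AEP] with the control of large amplitudes by entropy in [DHWY].

### 8.1 Two tools

**A barrier.** Given $\nu_0,\Lambda_0>0$, there is $\kappa_0>0$ with the following property. Suppose that $f$ satisfies (10) and, on $[t_0,t_1]$,
$$\|f\|_k\le B,\qquad L_0f\ge\nu_0\langle v\rangle,\qquad\Lambda\le\Lambda_0,\qquad\mathcal G[f]\le\kappa_0B\langle v\rangle.$$
Then
$$\|f(t)\|_k\le\max\big(\|f(t_0)\|_k,\tfrac34B\big)\quad\text{on }[t_0,t_1].\tag{24}$$
Indeed, put $R_0=1+4C_1\Lambda_0/\nu_0$ and $\kappa_0=\frac34\nu_0R_0^{-k}$. Then $\mathcal G[f]\le\frac34B\langle v\rangle^{-k}L_0f$. This follows from Lemma 5(a) when $\langle v\rangle\ge R_0$, and from the last hypothesis otherwise. Now integrate (10) along characteristics.

**The H-theorem.** For an equilibrium $\mathbb M_*=(M^1,M^2,q_*)$ let
$$\mathcal H=\sum_i\iint\Big(F^i\log\frac{F^i}{M^i}-F^i+M^i\Big)+\iint\Big(Q\log\frac Q{q_*}-(1+Q)\log\frac{1+Q}{1+q_*}\Big).$$
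The integrands are convex, with nondegenerate minimum zero at $\mathbb M_*$. Hence
$$\|\mathbb F-\mathbb M_*\|_{L^1}\le C(\mathcal H+\sqrt{\mathcal H}).\tag{25}$$
Also, $\mathcal H$ is $L^1$-continuous on uniformly bounded sets of data.

Symmetrizing with (7) gives $\frac d{dt}\mathcal H+\mathcal P^\varepsilon+\mathcal D\le0$ for solutions of (1), where
$$\mathcal D=\int r_0\Big(\sqrt{F^1F^1_*}-\sqrt{F^{1\prime}F^{1\prime}_*}\Big)^2+\gamma\int r_-\Big(\sqrt{F^1F^1_*}-\sqrt{F^{2\prime}F^{1\prime}_*}\Big)^2.$$
The integrals are over $(x,v,v_*,\sigma)$, and stars and primes indicate the velocity argument. To justify the calculation, note that each loss term times $|\log F^i|$ is integrable. Multiplying the equation by $\log(F^i+\mu)$ and letting $\mu\to0$ shows the same for the gain terms. The argument for $Q$ is identical.

### 8.2 Proof of (a)

**Existence.** Homogeneous solutions of (1) do not depend on $c$. They are global by Theorem 1, since mass and energy bound $\Lambda$. Theorem 2(iii) gives a solution $(\tilde f,\tilde q)$ on every time interval, with $\tilde q$ Lipschitz. It is unique by Lemma 8.

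This solution conserves mass, momentum and energy, so $\tilde q$ is bounded. By Fatou's lemma, $\mathcal H$ is bounded along it and $\int_0^\infty\mathcal D\,dt<\infty$. Thus $\int\tilde f\log_+\tilde f$ is bounded. The mass can neither concentrate nor escape to infinity, so for some $\nu_0>0$,
$$L_0\tilde f\ge2\nu_0\langle v\rangle\quad\text{for all }t.$$

**A uniform bound.** Let $B=\sup_{[0,T]}\|\tilde f\|_k$ and suppose $B\ge2$. In (8), restrict by symmetry to $|a|\le|b|$.

- Where $\tilde f(v+b)>\sqrt B$, use (9) and $\int_{\tilde f>\sqrt B}\tilde f\langle w\rangle dw\le C(\log B)^{-1/2}$.
- Elsewhere, use Lemma 5(c) and $\int_\Pi\min(\sqrt B,B\langle\cdot\rangle^{-k})\le CB^{1/2+1/k}$.

This gives, with $C$ independent of $T$,
$$\mathcal G[\tilde f]\le C\langle v\rangle\big(B(\log B)^{-1/2}+B^{5/6+1/k}\big).$$
If $B$ exceeds a fixed constant, (24) applies and forces $B\le\|f_\circ\|_k$. Hence $\sup_t\|\tilde f\|_k<\infty$. It follows that $\tilde{\mathbb F}$ is uniformly Lipschitz in $t$ with values in $L^1$.

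**Relaxation.** Let $t_m\to\infty$. After changing $t_m$ by $o(1)$, we may assume $\mathcal D(t_m)\to0$. By Cauchy–Schwarz, $G_0(\tilde f,\tilde f)-\tilde fL_0\tilde f\to0$ in $L^1$ at these times.

By Lemma 5(b), $G_0(\tilde f,\tilde f)$ and $L_0\tilde f$ converge almost everywhere along a subsequence. Since $L_0\tilde f\ge2\nu_0$, a further subsequence of $\tilde{\mathbb F}(t_m)$ converges in $L^1$. Its limit has $\mathcal D=0$.

By Boltzmann's theorem, the first term of $\mathcal D$ forces the limit of $\tilde f$ to be a Maxwellian, with some temperature $\Theta$. The second term forces $q/(1+q)=e^{-e_0/\Theta}$. At fixed mass and momentum, the energy of an equilibrium is strictly increasing in $\Theta$. So the limit $\mathbb M_*$ is unique. ∎

### 8.3 Proof of (b)

Put $\Lambda_0=1+\sup_t\int\tilde f\langle v\rangle dv$, and let $\kappa_0$ be the barrier constant for $\nu_0,\Lambda_0$. Choose
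$$B\ge\max\Big(4A,\ \sup_t\|\tilde f\|_k,\ \kappa_0^{-1}\big(1+\sup\mathcal G[\tilde f]\big)\Big).$$
Take any sequence of data and parameters satisfying the hypotheses with $\delta\to0$, and index it by $\varepsilon$. It suffices to prove the conclusions far enough along a subsequence.

Let $T_\varepsilon$ be the maximal time up to which $\|f^\varepsilon\|_k\le B$. By Theorem 1, $\|f^\varepsilon\|_k\le2A$ on a fixed interval $[0,t_0]$. We may assume $T_\varepsilon\to T_\infty\in[t_0,\infty]$.

**Step 1: closeness on average.** Put $e^\varepsilon(t)=\|\mathbb F^\varepsilon(t)-\tilde{\mathbb F}(t)\|_{L^1}$. The conservation laws bound it. By Lemma 8, $e^\varepsilon\to0$ in $L^1(0,T)$ for every $T<T_\infty$, and hence almost everywhere along a subsequence.

If $T_\infty=\infty$, choose a large $T$ with $e^\varepsilon(T)\to0$. By (a), the entropy of $\mathbb F^\varepsilon(T)$ relative to $\mathbb M_*$ is small. The H-theorem and (25) then give
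$$\lim_{T\to\infty}\ \limsup_{\varepsilon\to0}\ \sup_{T\le t<T_\varepsilon}e^\varepsilon(t)=0.\tag{26}$$
Whether or not $T_\infty$ is finite, it follows that
$$\int_Ie^\varepsilon\,dt\to0\quad\text{uniformly over intervals }I\subset[0,T_\varepsilon)\text{ of bounded length}.\tag{27}$$

**Step 2: closeness at every point.** We claim that
$$\sup_{t_0\le t<T_\varepsilon}\ \operatorname*{ess\,sup}_x\int|f^\varepsilon-\tilde f|\langle v\rangle\,dv\to0.\tag{28}$$
The velocity tails are uniformly small, so it suffices to integrate over a fixed ball $|v|\le R_1$. Drop the index $\varepsilon$, and put
$$d(t,x)=\sum_i\int|F^i-\tilde F^i|\,dv,\qquad Z=F^2-\theta(\tilde q)f,\qquad\tilde\nu=\nu(\tilde f,\tilde q)\ge\nu_0.$$
Use Lemma 5(c) for the gain terms and Hölder's inequality for the loss rates. On the ball this gives
$$|(\mathcal T+\tilde\nu)(f-\tilde f)|\le C\big(d^{2/3}+|Z|\big).$$
The right side is bounded. Moreover,
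$$\mathcal TZ+\frac{1+2\bar Q}\varepsilon Z=\frac{f\,(\bar Q-\tilde q)}{\varepsilon(1+2\tilde q)}+O(1).$$
So along any characteristic and over any time interval $I$,
$$\int_I|Z|\le C\varepsilon(1+|I|)+C\int_I|\bar Q-\tilde q|.$$

For small $h>0$ take $I=[\max(0,t-1/h),\,t-h]$. Duhamel's formula gives
$$|f-\tilde f|(t,x,v)\le|f_0-f_\circ|(x-tv,v)+Ch+\frac{C\varepsilon}h+C\int_I\big(d^{2/3}+|\bar Q-\tilde q|\big)(\tau,x-(t-\tau)v)\,d\tau.$$
For $r\ge h$, a change of variables gives
$$\int_{|v|\le R_1}|g(x-rv)|\,dv\le C(R_1+1/h)^3\|g\|_{L^1(\mathbb T^3)}.$$
Integrate the Duhamel bound in $v$, and use (27) and the hypothesis on $f_0$. The result is at most $Ch+o(1)$, uniformly in $(t,x)$. Letting $h\to0$ proves (28).

**Step 3: global existence.** By (28) and Lemma 5(c), for small $\varepsilon$ we have on $[t_0,T_\varepsilon)$
$$L_0f^\varepsilon\ge\nu_0\langle v\rangle,\qquad\Lambda^\varepsilon\le\Lambda_0,\qquad\mathcal G[f^\varepsilon]\le1+\sup\mathcal G[\tilde f]\le\kappa_0B.$$
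The barrier (24) gives $\|f^\varepsilon\|_k\le\frac34B$ on $[0,T_\varepsilon)$. If $T_\varepsilon$ were finite, Theorem 1 would extend the bound $B$ beyond it. Hence $T_\varepsilon=\infty$.

**Step 4: uniform convergence.** By (26), it remains to treat a bounded interval $[s,T]$. There $f^\varepsilon\to\tilde f$ in $L^1$ uniformly in time, by Lemma 6.

Integrate (11) in $x$, using the entropies that approximate (17). This shows that, for any constant $\kappa\ge0$, the quantity
$$\|F^{2,\varepsilon}-\theta(\kappa)f^\varepsilon\|_{L^1}+\|Q^\varepsilon-\kappa\|_{L^1}$$
increases at a rate bounded independently of $\varepsilon$ and $\kappa$.

Choose a finite grid of times $t_i$, starting before $s$ and of mesh at most $h$, at which $e^\varepsilon(t_i)\to0$. Taking $\kappa=\tilde q(t_i)$ on $[t_i,t_{i+1}]$ gives $\sup_{[s,T]}e^\varepsilon\le Ch+o(1)$. Let $h\to0$. ∎

## References

- **[A]** L. Arkeryd, On the Boltzmann equation I, II, *Arch. Rational Mech. Anal.* 45 (1972); $L^\infty$ estimates for the space-homogeneous Boltzmann equation, *J. Stat. Phys.* 31 (1983).
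- **[AEP]** L. Arkeryd, R. Esposito, M. Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, *Comm. Math. Phys.* 111 (1987).
- **[AM]** D. Arsénio, N. Masmoudi, A new approach to velocity averaging lemmas in Besov spaces, arXiv:1206.6659.
- **[BD]** F. Bouchut, L. Desvillettes, A proof of the smoothing properties of the positive part of Boltzmann's kernel, *Rev. Mat. Iberoam.* 14 (1998).
- **[BGPS]** C. Bardos, F. Golse, B. Perthame, R. Sentis, The nonaccretive radiative transfer equations: existence of solutions and Rosseland approximation, *J. Funct. Anal.* 77 (1988).
- **[BJ]** D. Bresch, P.-E. Jabin, Global existence of weak solutions for compressible Navier–Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, *Ann. of Math.* 188 (2018).
- **[CET]** P. Constantin, W. E, E. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, *Comm. Math. Phys.* 165 (1994).
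- **[CLL]** G.-Q. Chen, C. D. Levermore, T.-P. Liu, Hyperbolic conservation laws with stiff relaxation terms and entropy, *Comm. Pure Appl. Math.* 47 (1994).
- **[D]** E. Demattè, On a kinetic equation describing the behavior of a gas interacting mainly with radiation, arXiv:2208.04212.
- **[DHWY]** R. Duan, F. Huang, Y. Wang, T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, *Arch. Ration. Mech. Anal.* 225 (2017).
- **[Di]** R. DiPerna, Measure-valued solutions to conservation laws, *Arch. Rational Mech. Anal.* 88 (1985).
- **[DL]** R. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).
- **[JV]** J. W. Jang, J. J. L. Velázquez, LTE and non-LTE solutions in gases interacting with radiation, arXiv:2109.10071.
- **[JVe]** P.-E. Jabin, L. Vega, A real space method for averaging lemmas, *J. Math. Pures Appl.* 83 (2004).
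- **[L]** P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications I, *J. Math. Kyoto Univ.* 34 (1994).
- **[LT]** P.-L. Lions, G. Toscani, Diffusive limit for finite velocity Boltzmann kinetic models, *Rev. Mat. Iberoam.* 13 (1997).
- **[M]** E. A. Milne, The diffusion of imprisoned radiation through a gas, *J. London Math. Soc.* 1 (1926).
- **[N]** A. Nouri, Stationary states of a gas in a radiation field from a kinetic point of view, *Ann. Fac. Sci. Toulouse* 10 (2001), and its companion, *The evolution of a gas in a radiation field from a kinetic point of view*.
- **[RSM]** A. Rossani, G. Spiga, R. Monaco, Kinetic approach for two-level atoms interacting with monochromatic photons, *Mech. Res. Comm.* 24 (1997).
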